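\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\tilde{\delta}}

\begin{document}

\centerline{\Large\bf Optimal Exponents for Relations}
\vskip 4pt
\centerline{\Large\bf among the Divisors of an Integer}
\vskip 10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\D_n$ be the set of the $\tau(n)$ divisors of $n$. For every $j\ge2$, we determine the best exponent in Letendre's bound for regular mappings on $j$-tuples of coprime divisors. For $j=2$ the optimal saving is $0.05331\ldots$, which lies strictly between the known value $0.045072$ and the suggested value $0.05360\ldots$. By a separate arithmetic argument, we also prove that
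$$
|\{(d_1,d_2,d_3)\in\D_n^3:\ d_1+d_2=d_3\}|\ll\tau(n)^{1.46},
$$
where the previous exponent was $1.954928$.
\end{abstract}

\section{Introduction and notation}

We write $\D_n$ for the set of divisors of $n$ and $\tau(n)$ for its cardinality. As usual, $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. Erd\H os and Tenenbaum \cite{et}, Tenenbaum \cite{gt} and de la Bret\`eche \cite{rdlb} bounded the number of divisors that are tied to a second, coprime divisor, as in the relation $d(d+1)\mid n$. Letendre \cite{pl} extended this theory to $j$-tuples. We recall his setting in a form suited to our proofs.

The number of $j$-tuples of pairwise coprime divisors of $n$ is
$$
\kappa_j(n):=\prod_{p^v\|n}(jv+1).
$$
Let $U$ be a set of such tuples, and let $g:U\to\D_n$ be such that $g(d_1,\dots,d_j)$ is always coprime to $d_1\cdots d_j$. On the graph $\Gamma\subseteq\D_n^{j+1}$ of $g$, consider the maps
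\begin{align*}
\pi_0(d_1,\dots,d_j,d)&:=(d_1,\dots,d_j),\\
\pi_i(d_1,\dots,d_j,d)&:=(d_1,\dots,d_{i-1},d,d_{i+1},\dots,d_j),\\
\pi_i'(d_1,\dots,d_j,d)&:=(d_1,\dots,d_{i-1},d_id,d_{i+1},\dots,d_j),
\end{align*}
where $1\le i\le j$. The mapping $g$ is {\it $k$-regular} if all the $\pi_i$ and $\pi_i'$ are at most $k$-to-one on $\Gamma$. These are conditions 1 and 2 of \cite{pl}. The largest possible $|U|$ is denoted by $E_{j,k}(n)$. Equivalently, $E_{j,k}(n)$ is the largest size of a set $\Gamma$ of $(j+1)$-tuples of pairwise coprime divisors on which $\pi_0$ is injective and the other $2j$ maps are at most $k$-to-one. The case $j=1$ is treated in \cite{rdlb}, and we assume $j\ge2$ throughout.

The main theorem of \cite{pl} states that
\begin{equation}\label{old}
E_{j,k}(n)\le k\kappa_j(n)^{1-\delta_j}
\end{equation}
with explicit constants $\delta_j\sim0.108\ldots/(j\log j)$, and that $0.045072$ is an admissible saving for $j=2$. It is suggested in \cite[\S4.2]{pl} that the true saving for $j=2$ is
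$$
\delta':=1-\frac{3\log2}{2\log3}=0.05360\ldots.
$$
The principal application of \eqref{old} concerns
$$
T(n):=|\{(d_1,d_2,d_3)\in\D_n^3:\ d_1+d_2=d_3\}|,
$$
for which it gives $T(n)\le\tau(n)^{1.954928}$. More recently, Wu \cite{wu} used a local entropy inequality to show that, for squarefree $n$, the number $r(s)$ of representations of $s$ as a sum of two divisors satisfies $\sum_sr(s)^{1+\epsilon}\ll\tau(n)^2$ for some absolute $\epsilon>0$. The case $\epsilon=1$ is left open there. Through the Cauchy--Schwarz inequality, it would give the exponent $3/2$ for $T(n)$.

In this article we find the optimal form of \eqref{old}, and we bound $T(n)$ with an exponent below $3/2$ for all $n$. For the first problem, subadditivity of entropy replaces the large deviation estimates of \cite{rdlb} and \cite{pl}. For the second, we regard the solutions as a code. The separation between codewords is the classical gap principle for unit equations (see \cite{jhe}), and we exploit it as in the Elias bound of coding theory. Arguments of this kind were applied to divisors by Lenstra \cite{hwl} and Letendre \cite{pl2}, and to integral points by Helfgott and Venkatesh \cite{hv}.

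We use $H$ for entropy and $I$ for mutual information, with natural logarithms; see \cite{ck} for their basic properties. We put
$$
h(x):=-x\log x,\qquad\varphi(x):=x\log x-x+1,\qquad x^+:=\max(x,0).
$$

\section{Main results}

For $0\le t\le1$, let
\begin{align*}
A_j(t)&:=jh\Bigl(\frac tj\Bigr)+h(1-t),\\
B_j(t)&:=(j-1)h\Bigl(\frac tj\Bigr)+h\Bigl(\frac{1-t}2\Bigr)+h\Bigl(\frac{1-t}2+\frac tj\Bigr),
\end{align*}
and define
\begin{equation}\label{sigma}
\sigma_j:=\min_{0<t\le1}\frac{\log(j+1)-B_j(t)}{A_j(t)},\qquad\td_j:=\frac{\sigma_j}{1+\sigma_j}.
\end{equation}
Our main theorem identifies $\td_j$ as the exact saving, jointly in $n$ and $k$.

\begin{thm}\label{thm:1}
Let $j\ge2$.
\begin{enumerate}
\item[{\bf (a)}] For all integers $n,k\ge1$,
$$
E_{j,k}(n)\le\bigl(k\kappa_j(n)\bigr)^{1-\td_j}.
$$
\item[{\bf (b)}] There is a constant $c_j$ such that, for each $k\ge1$, infinitely many $n$ satisfy
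$$
E_{j,k}(n)\ge\frac{\bigl(k\kappa_j(n)\bigr)^{1-\td_j}}{(\log\kappa_j(n))^{c_j}}.
$$
\end{enumerate}
\end{thm}

The first values, truncated to four decimals, compare as follows.
$$
\begin{array}{c|ccc}
j&2&3&4\\ \hline
\text{saving in \cite{pl}}&0.0450&0.0204&0.0139\\
\td_j&0.0533&0.0363&0.0265
\end{array}
$$
The integers in part (b) are squarefree apart from one very high prime power. For squarefree integers the exact rate of growth is smaller.

\begin{thm}\label{thm:2}
Let $\gamma_j$ be the positive root of $\gamma^j(1+\gamma)^{j-2}=1$, and put $C_j:=(j+2\gamma_j)/\sqrt{\gamma_j(1+\gamma_j)}$. For squarefree $n\ge2$ and $k\ge1$,
$$
(2\omega(n))^{-O_j(1)}C_j^{\omega(n)}\le E_{j,k}(n)\le kC_j^{\omega(n)}.
$$
We have $C_2=2^{3/2}$, and $C_j>(j+2)2^{-2/(j+2)}$ for $j\ge3$.
\end{thm}

Theorem 2a of \cite{pl} obtains the base $(j+2)2^{-2/(j+2)}$ under an additional hypothesis called strong regularity. Theorem \ref{thm:2} shows that this hypothesis cannot be removed when $j\ge3$.

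We turn to $T(n)$. Define
$$
M_1:=2.728,\quad M_2:=4.97,\quad M_3:=7.55,\quad M_4:=10.4,\quad M_5:=13.6,
$$
and $M_v:=4v-7.3$ for $v\ge6$.

\begin{thm}\label{thm:3}
\begin{enumerate}
\item[{\bf (a)}] For every $n\ge1$, we have $T(n)\ll\tau(n)^{1.46}$.
\item[{\bf (b)}] More precisely, for every $\epsilon>0$,
$$
T(n)\ll_\epsilon\tau(n)^\epsilon\prod_{p^v\|n}M_v.
$$
\end{enumerate}
\end{thm}

For squarefree $n$, part (b) gives $T(n)\ll2.73^{\omega(n)}$, against $(1+2^{3/2})^{\omega(n)}$ in \cite{pl}. In general it gives $T(n)\ll_\epsilon4^{\omega(n)}\tau(n)^{1+\epsilon}$. The bounds for $S$-unit equations in \cite{jhe} and \cite{hkpw} lead to $O(49^{\omega(n)}\tau(n))$ and $O(45^{\omega(n)}\tau(n))$ respectively.

The first corollary makes $\td_j$ more explicit. With Theorem \ref{thm:1}b, it shows that the suggested saving $\delta'$ is not admissible.

\begin{cor}\label{cor:1}
Let $x=0.10122\ldots$ be the root of $1+2^x=(9/4)^{1-x}$. Then
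$$
\td_2=\frac{x}{2-x}=0.05331\ldots<\delta'.
$$
Moreover, as $j\to\infty$,
$$
\td_j\sim\Bigl(\log\frac{1+\sqrt5}2+2-\sqrt5\Bigr)\frac1{j\log j}=\frac{0.245\ldots}{j\log j}.
$$
\end{cor}

The second is weaker than Theorem \ref{thm:3} for large $\tau(n)$, but it has no implied constant.

\begin{cor}\label{cor:2}
For every $n\ge1$, we have $T(n)\le\tau(n)^{2-\td_2}$.
\end{cor}

\section{Preliminary lemmas}

It is convenient to write $t=j/J$, where $J:=j+2\gamma$ and $\gamma\ge0$. With $\Lambda(\gamma):=\gamma\log\gamma+(1+\gamma)\log(1+\gamma)$, we have
\begin{equation}\label{AB}
A_j(t)=\log J-\frac{2\gamma\log2\gamma}J,\qquad B_j(t)=\log J-\frac{\Lambda(\gamma)}J
\end{equation}
and
\begin{equation}\label{der}
A_j'(t)=\log2\gamma,\qquad B_j'(t)=\frac12\log\gamma+\frac{j-2}{2j}\log(1+\gamma).
\end{equation}
The quotient in \eqref{sigma} becomes
\begin{equation}\label{quot}
\frac{\Lambda(\gamma)-J\log\frac{J}{j+1}}{J\log J-2\gamma\log2\gamma}.
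\end{equation}

\begin{lem}\label{lem:1}
\begin{enumerate}
\item[$(i)$] We have $A_j(t)>B_j(t)$ for $0<\gamma<1$, with equality at $\gamma=1$.
\item[$(ii)$] The minimum in \eqref{sigma} is positive, and is attained only at points with $0<\gamma<1$.
\item[$(iii)$] We have $j\sigma_j\le0.12$. For $j\ge4$, we also have
$$
\sigma_j\le\frac1{(4j+5)\log(j+1)}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\gamma<1$, the numbers $1$ and $2\gamma$ lie strictly between $\gamma$ and $1+\gamma$, and the two pairs have the same sum. So $(i)$ follows from \eqref{AB} and the strict convexity of $x\log x$.

The number $B_j(t)$ is the entropy of a non-uniform distribution on $j+1$ points. Hence the numerator in \eqref{sigma} is positive. By \eqref{der}, we have $A_j'>0$ and $B_j'\ge0$ when $\gamma\ge1$, so the quotient has a negative derivative in $t$ there. For small $\gamma>0$, both $A_j'$ and $B_j'$ are negative, so the derivative is positive. This proves $(ii)$.

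In \eqref{quot}, the choice $\gamma=1$ gives $\sigma_2<0.057$, and $\gamma=2/3$ gives $\sigma_3<0.0393$. Let $j\ge4$ and $\gamma=2/3$. Since $J\log\frac J{j+1}\ge\frac13$, the numerator is at most $\Lambda(\frac23)-\frac13<\frac14$. The denominator is at least
$$
\Bigl(j+\frac43\Bigr)\log(j+1)+\frac13-\frac43\log\frac43\ge\Bigl(j+\frac54\Bigr)\log(j+1).
$$
This proves the second inequality of $(iii)$. It implies the first, by direct evaluation for $4\le j\le7$ and because $4\log9>1/0.12$ for $j\ge8$.
\end{proof}

\begin{lem}\label{lem:2}
For $x,y\ge0$,
$$
\varphi(y)+\varphi(x+y)\ge\max\Bigl(\frac15x\log x+0.2419x,\ \frac13x\log x+0.2246x\Bigr).
$$
\end{lem}

\begin{proof}
We may assume that $x=2\sinh\theta>0$. The left side is convex in $y$ and is least when $y(x+y)=1$, that is, at $y=e^{-\theta}$. Its value there is $x(\theta-\tanh\frac\theta2)$. The derivative of $\theta-\tanh\frac\theta2$ with respect to $\log x$ is $\tanh\frac\theta2$, which is increasing. So $\theta-\tanh\frac\theta2$ is a convex function of $\log x$. Its tangents at $\theta=\log\frac32$ and $\theta=\log2$ are
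$$
\log\frac32-\frac15+\frac15\log\frac{6x}5\qquad\text{and}\qquad\log2-\frac13+\frac13\log\frac{2x}3,
$$
and the result follows.
\end{proof}

The next lemma contains the local part of Theorem \ref{thm:1}a. For an integer $v\ge1$ and $a,c,e\ge0$ with $ja+c+e=1$, put
\begin{align*}
H_0&:=jh(a)+h(c+e)+ja\log v,\\
H_1&:=(j-1)h(a)+h(c)+h(a+e)+(1-a-e)\log v,\\
H_2&:=(j-1)h(a)+h(a+c)+h(e)+(1-e)\log v.
\end{align*}

\begin{lem}\label{lem:3}
We have
$$
\sigma_jH_0+\frac{H_1+H_2}2\le\log(jv+1).
$$
If $v=1$, then $H_1+H_2\le2B_j(ja)$.
\end{lem}

\begin{proof}
For $v=1$, we have $H_0=A_j(ja)$. By concavity, $H_1+H_2$ does not decrease when $c$ and $e$ are replaced by their mean. Thus $H_1+H_2\le2B_j(ja)$, and the first assertion follows from \eqref{sigma}.

Let $v\ge2$. Put $q:=j+1/v$ and $(x,y,z):=(qa,qc,qe)$. Since $jx+y+z=q$, we have the identities
\begin{align*}
q\bigl(\log(jv+1)-H_1\bigr)&=(j-1)\varphi(x)+\varphi(y)+\varphi(vx+vz)/v,\\
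q\bigl(\log(jv+1)-H_2\bigr)&=(j-1)\varphi(x)+\varphi(x+y)+\varphi(vz)/v.
\end{align*}
Apply the first bound of Lemma \ref{lem:2} to $(x,y)$ and the second to $(vx,vz)$. This gives
$$
q\Bigl(\log(jv+1)-\frac{H_1+H_2}2\Bigr)\ge(j-1)\varphi(x)+\frac4{15}x\log x+0.23325x+\frac x6\log v.
$$
On the other hand, by Lemma \ref{lem:1} $(iii)$,
$$
q\sigma_jH_0\le\sigma_j\Bigl(j+\frac12\Bigr)\log(j+1)+0.12x\log v.
$$
Now $0.23325+(\frac16-0.12)\log2>0.265$. It is therefore enough to prove that
\begin{equation}\label{goal}
G_j:=\min_{x\ge0}\Bigl((j-1)\varphi(x)+\frac4{15}x\log x+0.265x\Bigr)\ge\sigma_j\Bigl(j+\frac12\Bigr)\log(j+1).
\end{equation}
Put $m:=j-\frac{11}{15}$ and $\ell:=\frac4{15}+0.265$. The minimum is attained at $x=e^{-\ell/m}$. Using $e^{-s}\le1-s+s^2/2$, we find
$$
G_j=j-1-me^{-\ell/m}\ge0.265-\frac{0.142}m.
$$
The exact formula gives $G_2>0.167$, and the inequality gives $G_3>0.202$. Since $j\sigma_j\le0.12$, the right side of \eqref{goal} is less than $0.165$ for $j=2$ and less than $0.195$ for $j=3$. For $j\ge4$, it is at most $\frac14-\frac3{16j+20}$. It remains to note that
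$$
\frac{0.142}m\le0.015+\frac3{16j+20}.
$$
For $j\ge7$ this holds without the term $0.015$, and for $j=4,5,6$ it is checked directly.
\end{proof}

Both of our lower bounds come from the following construction.

\begin{lem}\label{lem:4}
Let $n=n_0P^v$, where $n_0$ is a product of $m\ge1$ distinct primes, $P$ is another prime and $v\ge0$. For $0<t<1$,
$$
E_{j,k}(n)\ge(2m)^{-O_j(1)}\min\bigl(e^{mA_j(t)},\ k(v+1)e^{mB_j(t)}\bigr).
$$
\end{lem}

\begin{proof}
Let $\X$ be the set of tuples $(d_1,\dots,d_j,d_0P^l)$ with $0\le l\le v$, $d_0d_1\cdots d_j\mid n_0$ and
$$
\omega(d_1)=\dots=\omega(d_j)=\lfloor mt/j\rfloor,\qquad\omega(d_0)=\lfloor m(1-t)/2\rfloor.
$$
Permutations of the primes of $n_0$ and of the values of $l$ act transitively on $\X$. Hence each of our $2j+1$ maps has fibres of equal size on $\X$. The images are counted by multinomial coefficients, and only $\pi_0$ forgets $l$. By Stirling's formula,
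$$
|\pi_0\X|=e^{mA_j(t)+O_j(\log2m)},\qquad|\pi_i\X|,\,|\pi_i'\X|=(v+1)e^{mB_j(t)+O_j(\log2m)}.
$$

Let $\Gamma\subseteq\X$ be maximal among the subsets on which $\pi_0$ is injective and the other maps are at most $k$-to-one. Call a fibre {\it full} if it contains as many points of $\Gamma$ as is allowed. By maximality, every point of $\X$ lies in a full fibre. The map $\pi_0$ has $|\Gamma|$ full fibres, and each other map has at most $|\Gamma|/k$. Therefore
$$
1\le\frac{|\Gamma|}{|\pi_0\X|}+\sum_{i=1}^j\Bigl(\frac{|\Gamma|}{k|\pi_i\X|}+\frac{|\Gamma|}{k|\pi_i'\X|}\Bigr),
$$
which gives the result.
\end{proof}

The last two lemmas prepare the proof of Theorem \ref{thm:3}. Split the coordinates of $\mathbb{R}^{3v}$ into three blocks of length $v$. Let $\T_v$ consist of $0$ and of the $3v$ vectors that have the form $(1,\dots,1,0,\dots,0)$ in one block and vanish in the other two. Write $|x|$ for the number of ones in $x\in\T_v$. We view $\T_v$ as a tree with root $0$ and three branches of length $v$. The squared Euclidean distance $\|x-y\|^2$ is then the distance in the tree. We also use the shifted points
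$$
y^*:=\frac{14}{15}\,y+\frac1{30}(1,\dots,1),\qquad\Y_v:=\T_v\cup\{y^*:\ y\in\T_v\}.
$$
Comparing coordinates, we see that
\begin{equation}\label{shift}
3\|x-y^*\|^2=\frac{14}5\|x-y\|^2+\frac v{100}\qquad(x,y\in\T_v).
\end{equation}

\begin{lem}\label{lem:5}
For $v\ge1$ and $0<w<1$, there is a function $Q\ge0$ on $\Y_v$ such that $\sum_yQ(y)\le M_v$ and
\begin{equation}\label{major}
\sum_{y\in\Y_v}Q(y)w^{3\|x-y\|^2}\ge(v+1-|x|)w^{|x|}\qquad(x\in\T_v).
\end{equation}
\end{lem}

\begin{proof}
Put $N:=v+1$ and $f_r:=(N-r)w^r$. Let $u:=w^\alpha$, where either $\alpha=3$, or $\alpha=\frac{14}5$ and $w\le\frac23$. For $1\le r\le v$, set
$$
g_r:=(f_r-uf_{r-1})^+=w^{r-1}\bigl((N-r)(w-u)-u\bigr)^+.
$$
Let $y^-$ denote the parent of $y\ne0$ in $\T_v$, and consider
$$
Q_0:=N\mathbf 1_{0}+\sum_{y\in\T_v\setminus\{0\}}\frac{g_{|y|}}{1-u^2}\bigl(\mathbf 1_y-u\mathbf 1_{y^-}\bigr).
$$
(This comes from the familiar inversion of an exponential kernel on a tree; compare \cite{tl}.) Since $g_r$ is non-increasing, $Q_0\ge0$ away from the root. At the root, $g_1\le N(w-u)$, so it suffices that $3uw\le1+2u^2$. This is the inequality of arithmetic and geometric means when $\alpha=3$, and it follows from $3w^3<1$ in the other case.

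The difference $u^{\|x-y\|^2}-u^{1+\|x-y^-\|^2}$ equals $(1-u^2)u^{|x|-|y|}$ if $y$ lies on the path from $0$ to $x$, and vanishes otherwise. Hence $\sum_yQ_0(y)u^{\|x-y\|^2}=F_{|x|}$, where $F_0=N$ and $F_r=uF_{r-1}+g_r$. By induction, $F_r\ge f_r$. The total mass of $Q_0$ is
$$
K:=N+\frac3{1+u}\sum_{r=1}^vg_r.
$$
If $\alpha=3$, we take $Q:=Q_0$ and $\beta:=0$. If $\alpha=\frac{14}5$, we take $\beta:=v/100$ and place the mass $w^{-\beta}Q_0(y)$ at $y^*$. By \eqref{shift}, the inequality \eqref{major} holds in both cases. It remains to choose $\alpha$ so that $K\le M_vw^\beta$.

When $\alpha=3$, we can write
\begin{equation}\label{KS}
K=N+\frac{3w}{1-w+w^2}S_v(w)\le N+3S_v(w),
\end{equation}
where
$$
S_v(w):=\sum_{r\ge1}(1-w)w^{r-1}\Bigl(N-r-\frac{w^2}{1-w^2}\Bigr)^+.
$$
This is the mean of a non-increasing function of a geometric random variable, so $S_v(w)$ is non-increasing in $w$. Also $S_{v+1}\le S_v+1$, so $K$ grows by at most $4$ when $v$ grows by $1$. We shall use only $\alpha=3$ for $v=6$. It is thus enough to treat $v\le6$.

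Put $w_1:=2/3$ for $v\le4$ and $w_1:=1/\sqrt2$ for $v=5,6$. There are three ranges.
\begin{enumerate}
\item[$\bullet$] If $w\le1/6$, take $\alpha=3$. Then $K\le N+3vw/(1-w)\le1.6v+1\le M_v$.
\item[$\bullet$] If $w\ge w_1$, take $\alpha=3$. By \eqref{KS}, $K\le N+3S_v(w_1)$, which is less than $M_v$ by the table below.
\item[$\bullet$] If $1/6\le w\le w_1$, take $\alpha=\frac{14}5$ for $v\le4$ and $\alpha=3$ for $v=5,6$.
\end{enumerate}
In the last range $w\ge2u$, so $g_r=f_r-uf_{r-1}$ for all $r$. Thus $(1+u)(M_vw^\beta-K)/w$ equals
\begin{align*}
\Psi(w):={}&M_vw^{\alpha+\beta-1}+\Bigl(M_vw^{\beta-1}-\frac Nw\Bigr)+2Nw^{\alpha-1}\\
&-3\sum_{r=1}^v(N-r)w^{r-1}+3\sum_{r=1}^{v-1}(N-r)w^{r+\alpha-1}.
\end{align*}
We claim that $\Psi''\ge M_v$ on $[\frac16,1]$. The first term alone has second derivative at least $M_v$. The bracket is convex, because $(1-\beta)(2-\beta)6^{-\beta}>1.7$ and $M_v>1.3N$. In the first sum, the terms $r=1,2$ are affine. The term $r=3$ becomes convex when combined with $2Nw^{\alpha-1}$, since $2N(\alpha-1)(\alpha-2)\ge6(N-3)$. A term $r\ge4$ becomes convex when combined with the term $r-3$ of the second sum. This is clear for $\alpha=3$, and the only other case is $12w^{14/5}-3w^3$. All remaining terms are convex, which proves the claim.

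Consequently $\Psi(w)\ge\Psi(w_0)-\Psi'(w_0)^2/(2M_v)$ for any $w_0\in[\frac16,1]$. Direct evaluation gives the following bounds.
$$
\begin{array}{c|c|c|c|c|c}
v&M_v&N+3S_v(w_1)&w_0&\Psi(w_0)&|\Psi'(w_0)|\\ \hline
1&2.728&<2.21&0.355&>0.009&<0.1\\
2&4.97&<4.34&0.42&>0.03&<0.3\\
3&7.55&<7.09&0.46&>0.07&<0.2\\
4&10.4&<10.26&0.49&>0.20&<0.2\\
5&13.6&<12.57&0.55&>0.17&<1.3\\
6&16.7&<16.04&0.57&>0.12&<1.4
\end{array}
$$
In each row $\Psi(w_0)>\Psi'(w_0)^2/(2M_v)$. Hence $\Psi>0$, as required.
\end{proof}

A {\it type class} in $\T_v^m$ is the set of all rearrangements of a given $m$-tuple. The following lemma is obtained from Lemma \ref{lem:5} by the standard arguments of rate-distortion theory, in particular the type covering lemma \cite{ck}. We include the details.

\begin{lem}\label{lem:6}
Let $\X\subseteq\T_v^m$ be a type class and let $0<\xi<1$. There is a set $\Z\subseteq\Y_v^m$ such that, for every $x\in\X$,
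$$
\min_{z\in\Z}\sum_{i=1}^m\|x_i-z_i\|^2\le\frac{1-\xi}3\sum_{i=1}^m|x_i|
$$
and
$$
|\Z|\prod_{i=1}^m(v+1-|x_i|)\le(2m)^{O_v(1)}\bigl((3v+1)^\xi M_v\bigr)^m.
$$
\end{lem}

\begin{proof}
Let $X$ have the empirical distribution common to the elements of $\X$. For $D\ge0$, let $R(D)$ be the least value of $I(X;Y)$ over random variables $Y\in\Y_v$ with $\E\|X-Y\|^2\le D$. The function $R$ is convex and non-increasing. It vanishes for large $D$, and $R(0)\le\log(3v+1)$. Put $D_0:=\frac13\E|X|$. We first show that
\begin{equation}\label{rate}
R(D_0)+\E\log(v+1-|X|)\le\log M_v.
\end{equation}
If $R(D_0)=0$, this follows from $v+1\le M_v$. Otherwise $D_0>0$, and $R$ has a supporting line at $D_0$ of slope $-\lambda<0$. Thus every $Y$ satisfies
$$
R(D_0)\le I(X;Y)+\lambda\bigl(\E\|X-Y\|^2-D_0\bigr).
$$
Take $Q$ from Lemma \ref{lem:5} with $w=e^{-\lambda/3}$, and let $F(x)$ be the left side of \eqref{major}. Define $Y$ by
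$$
\mathbb{P}(Y=y\mid X=x)=Q(y)e^{-\lambda\|x-y\|^2}/F(x).
$$
The mutual information is at most the mean relative entropy of this conditional law with respect to any fixed law. Using the normalization of $Q$ as the fixed law, we get
$$
I(X;Y)\le\log M_v-\lambda\E\|X-Y\|^2-\E\log F(X).
$$
By \eqref{major}, $\E\log F(X)\ge\E\log(v+1-|X|)-\lambda D_0$, and \eqref{rate} follows.

By convexity, $R((1-\xi)D_0)\le R(D_0)+\xi\log(3v+1)$. Take a pair $(X,Y)$ attaining $R((1-\xi)D_0)$. Round each probability $\mathbb{P}(X=x,Y=y)$ with $y\ne x$ down to a multiple of $1/m$, and move the excess to $(x,x)$. The new law is the joint empirical distribution of two $m$-tuples. The law of $X$ is unchanged, $\E\|X-Y\|^2$ has not increased, and $I(X;Y)$ has changed by $O_v(m^{-1}\log2m)$.

Let $\Z_0\subseteq\Y_v^m$ be the type class given by the new law of $Y$. By Stirling's formula, each $x\in\X$ has the prescribed joint distribution with a proportion
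$$
\theta=\exp\bigl(-mI(X;Y)+O_v(\log2m)\bigr)
$$
of the elements of $\Z_0$. Choose $\lceil\theta^{-1}m\log(3v+2)\rceil$ elements of $\Z_0$ independently at random. The probability that some $x$ has no such partner among them is at most $(3v+1)^m(3v+2)^{-m}<1$. A successful choice is the required set $\Z$, and its size is bounded by means of \eqref{rate}.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{thm:1}a}

Let $\Gamma$ be the graph of a $k$-regular mapping, and let $X=(d_1,\dots,d_j,d)$ be uniformly distributed on $\Gamma$. Then
$$
\log|\Gamma|=H(\pi_0X),\qquad\log|\Gamma|\le\log k+\min\bigl(H(\pi_iX),H(\pi_i'X)\bigr).
$$
The entropy of a random tuple of divisors is at most the sum of the entropies of its $p$-parts. Fix $p^v\|n$ and put
$$
a_i:=\mathbb{P}(p\mid d_i),\qquad c:=\mathbb{P}(p\mid d),\qquad e:=\mathbb{P}(p\nmid d_1\cdots d_jd).
$$
By coprimality, these probabilities have sum $1$. A $p$-part is described by saying which coordinate, if any, is divisible by $p$, and then giving an exponent between $1$ and $v$. So the $p$-parts of $\pi_0X$, $\pi_iX$ and $\pi_i'X$ have entropies at most
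\begin{gather*}
\sum_{l}h(a_l)+h(c+e)+(1-c-e)\log v,\\
\sum_{l\ne i}h(a_l)+h(c)+h(a_i+e)+(1-a_i-e)\log v,\\
\sum_{l\ne i}h(a_l)+h(a_i+c)+h(e)+(1-e)\log v,
\end{gather*}
respectively. Average the last two expressions over $i$, and let $a$ be the mean of the $a_i$. By concavity, the three resulting quantities are at most the numbers $H_0$, $H_1$, $H_2$ of Lemma \ref{lem:3}, which we now denote by $H_0(p)$, $H_1(p)$, $H_2(p)$. Therefore
\begin{equation}\label{two}
\log|\Gamma|\le\sum_{p\mid n}H_0(p),\qquad\log|\Gamma|\le\log k+\sum_{p\mid n}\frac{H_1(p)+H_2(p)}2.
\end{equation}
Multiply the first inequality by $\sigma_j$ and add the second. Lemma \ref{lem:3} gives
$$
(1+\sigma_j)\log|\Gamma|\le\log k+\log\kappa_j(n),
$$
and the result follows since $1-\td_j=1/(1+\sigma_j)$.

\subsection{Proof of Theorem \ref{thm:1}b}

Let $t$ attain the minimum in \eqref{sigma}, and write $A:=A_j(t)$ and $B:=B_j(t)$. Then $\log(j+1)-B=\sigma_jA$, and $A>B$ by Lemma \ref{lem:1}. For any $m\ge2$ with $e^{m(A-B)}\ge k$, take $n$ as in Lemma \ref{lem:4} with $v:=\lceil e^{m(A-B)}/k\rceil$. We obtain $E_{j,k}(n)\ge(2m)^{-O_j(1)}e^{mA}$, while
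$$
k\kappa_j(n)=k(j+1)^m(jv+1)\asymp_je^{m(\log(j+1)+A-B)}=e^{m(1+\sigma_j)A}.
$$
Since $m\le\log\kappa_j(n)$, this proves the assertion.

\subsection{Proof of Theorem \ref{thm:2}}

By \eqref{der}, the strictly concave function $B_j$ is largest at $\gamma=\gamma_j$. There $j\log(\gamma(1+\gamma))=2\log(1+\gamma)$, so that $\Lambda(\gamma)=\frac J2\log(\gamma(1+\gamma))$. Hence $\max B_j=\log C_j$ by \eqref{AB}.

The upper bound follows from the second inequality in \eqref{two} and the last assertion of Lemma \ref{lem:3}. As $\gamma_j\le1$, we have $A_j\ge B_j$ at this point, so Lemma \ref{lem:4} with $v=0$ gives the lower bound. Finally, $e^{B_j}=(j+2)2^{-2/(j+2)}$ at $\gamma=1$, and $\gamma_j=1$ holds only for $j=2$.

\subsection{Proof of Theorem \ref{thm:3}b}

Assume $n\ge2$. Let $\mathcal S$ be the set of triples $(a,b,c)$ of pairwise coprime positive integers with $a\le b$, $a+b=c$ and $abc\mid n$. For such a triple, $da$, $db$ and $dc$ all divide $n$ if and only if $d\mid n/abc$. Thus
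\begin{equation}\label{prim}
T(n)\le2\sum_{(a,b,c)\in\mathcal S}\tau(n/abc).
\end{equation}
Fix $\epsilon>0$. We choose successively $v_0\ge1$, $\xi\in(0,\frac14]$ and $\eta>0$ such that
\begin{gather*}
4+\frac{3\log v}{\log(4/3)}\le(v+1)^\epsilon\quad(v>v_0),\qquad(3v_0+1)^\xi\le2^\epsilon,\\
(1-\xi)(1+\eta)^2+\eta\le1-\eta.
\end{gather*}
From now on, implied constants may depend on $\epsilon$.

\subsubsection*{Separation of the solutions}

Partition $\mathcal S$ into classes defined by
$$
L\le\log c<(1+\eta)L,\qquad l\eta L\le\log(b/a)<(l+1)\eta L,
$$
where $L$ is an integral power of $1+\eta$ and $l$ is an integer with $0\le l\le1+1/\eta$. If $P$ is the largest prime factor of $c$, then $\log P\le\log c\le\Omega(n)\log P$. So the number of non-empty classes is
$$
O\bigl(\omega(n)\log(2\Omega(n))\bigr)\ll\tau(n)^\epsilon.
$$
We fix one class.

For a triple $(a,b,c)$ and $p^v\|n$, let $x_p\in\T_v$ be the vector whose three blocks contain $v_p(a)$, $v_p(b)$ and $v_p(c)$ ones respectively. We represent the triple by $x=(x_p)_{p\mid n}$ in the Euclidean space with norm
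$$
\|x\|_n^2:=\sum_{p\mid n}\|x_p\|^2\log p.
$$
Then $\|x\|_n^2=\log abc\le3(1+\eta)L$ and $\tau(n/abc)=\prod_{p^v\|n}(v+1-|x_p|)$.

Let $(a,b,c)$ and $(a',b',c')$ be distinct triples of the class, with $ab'>a'b$, say. The integer
$$
G:=\gcd(a,a')\gcd(b,b')\gcd(c,c')
$$
divides $ab'-a'b=ac'-a'c$. Hence $G\le ab'$, and
\begin{equation}\label{gap}
\|x-x'\|_n^2=\log\frac{abc\,a'b'c'}{G^2}\ge\log cc'-\log\frac{ab'}{a'b}\ge(2-\eta)L.
\end{equation}
Suppose that $s$ points $x^{(1)},\dots,x^{(s)}$ of the class lie in a ball $\|x-z\|_n^2\le(1-\eta)L$. Then
$$
\binom s2(2-\eta)L\le\sum_{i<i'}\|x^{(i)}-x^{(i')}\|_n^2\le s\sum_i\|x^{(i)}-z\|_n^2\le s^2(1-\eta)L.
$$
It follows that {\it each such ball contains at most $2/\eta$ points of the class}.

\subsubsection*{Completion of the proof of Theorem \ref{thm:3}b}

We now cover the class by such balls. The coordinates $z_p$ of the centres are chosen separately for three kinds of primes $p^v\|n$.
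\begin{enumerate}
\item[$\bullet$] If $v>v_0$, we allow $z_p$ to be $0$ or any vertex of $\T_v$ whose depth has the form $\lceil(4/3)^i\rceil$ with $i\ge0$. There are at most $(v+1)^\epsilon$ choices, and one of them satisfies
$$
\|x_p-z_p\|^2\le\frac{|x_p|}4\le\frac{1-\xi}3|x_p|.
$$
\item[$\bullet$] If $v\le v_0$ and $\log p$ lies outside the interval $[\eta L/(v_0\omega(n)),(1+\eta)L)$, we take $z_p=0$. The primes above this interval do not divide $abc$. Those below it contribute at most $\eta L$ in total to $\|x-z\|_n^2$.
\item[$\bullet$] We split the remaining primes into $O(\log2\omega(n))$ groups, within each of which $v$ is constant and $\log p$ varies by a factor of at most $1+\eta$.
\end{enumerate}
Divide the class into subclasses according to the type class of $(x_p)$ on each group. There are at most $\exp(O(\log^22\omega(n)))$ subclasses. For a fixed subclass, apply Lemma \ref{lem:6} to each group. Let $\Z$ be the product of the resulting sets with the sets of choices for the first two kinds of primes.

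For each $x$ in the subclass, some $z\in\Z$ satisfies
$$
\|x-z\|_n^2\le(1+\eta)\frac{1-\xi}3\log abc+\eta L\le(1-\eta)L.
$$
So the subclass has at most $2|\Z|/\eta$ elements. We use Lemma \ref{lem:6} for the groups, and $v+1-|x_p|\le M_v$ for the other primes. This shows that every triple of the subclass satisfies
$$
|\Z|\,\tau(n/abc)\le\exp\bigl(O(\log^22\omega(n))\bigr)\prod_{p^v\|n}(v+1)^\epsilon M_v.
$$
Finally, $\exp(O(\log^22\omega(n)))\ll2^{\epsilon\omega(n)}\le\tau(n)^\epsilon$. Summing over subclasses and classes in \eqref{prim}, we obtain
$$
T(n)\ll\tau(n)^{3\epsilon}\prod_{p^v\|n}M_v.
$$
Since $\epsilon$ is arbitrary, the proof is complete.

\subsection{Proof of Theorem \ref{thm:3}a}

For $v=1,\dots,9$, the numbers $(v+1)^{1.46}$ exceed
$$
2.75,\quad4.972,\quad7.56,\quad10.48,\quad13.68,\quad17.1,\quad20.8,\quad24.72,\quad28.8
$$
respectively, and hence exceed $M_v$. From $v=9$ on, their increments are greater than $4$. Thus $\log M_v/\log(v+1)<1.46$ for all $v$. This ratio tends to $1$, so its supremum is also less than $1.46$. The result follows from part (b) with $\epsilon$ small enough.

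\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{cor:1}}

Let $b(t):=h(t)+h(1-t)$. Then $A_2(t)=b(t)+t\log2$ and $B_2(t)=\frac12b(t)+\log2$. By \eqref{sigma}, the maximum of $\sigma_2A_2+B_2$ is $\log3$. Put $x:=2\sigma_2/(2\sigma_2+1)$. Since the maximum of $b(t)+tx\log2$ is $\log(1+2^x)$, we get
$$
\frac{\log(1+2^x)}{2(1-x)}=\log\frac32,\qquad\td_2=\frac x{2-x}.
$$
At $\gamma=1$, the quotient in \eqref{sigma} equals $\delta'/(1-\delta')$. So the strict inequality $\td_2<\delta'$ also follows from Lemma \ref{lem:1} $(ii)$, without any computation.

As $j\to\infty$, uniformly for $0\le\gamma\le1$, the denominator of \eqref{quot} is asymptotic to $j\log j$ and the numerator is $\varphi(\gamma)+\varphi(1+\gamma)+O(1/j)$. The main term is least at $\gamma=(\sqrt5-1)/2$, where it takes the stated value.

\subsection{Proof of Corollary \ref{cor:2}}

We follow the deduction of Corollary 1 in \cite{pl}. Addition of coprime divisors is a $1$-regular mapping, so the solutions with $\gcd(d_1,d_2)=d$ number at most $E_{2,1}(n/d)$. By Theorem \ref{thm:1}a,
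$$
T(n)\le\sum_{d\mid n}\kappa_2(n/d)^{1-\td_2}=\prod_{p^v\|n}\sum_{i=0}^v(2i+1)^{1-\td_2}.
$$
Lemma 5 of \cite{pl} states that $\sum_{i=0}^v(2i+1)^{\beta-1}\le(v+1)^\beta$ for $1\le\beta\le2$. We apply it with $\beta=2-\td_2$.

\section{Conclusion}

Theorems \ref{thm:1} and \ref{thm:2} determine the exponents for $k$-regular mappings. Any further gain for a particular relation must use more than regularity, as Theorem \ref{thm:3} does through \eqref{gap}.

The true exponent for $T(n)$ remains unknown. The solutions $d+d=2d$ show that $T(n)\ge\tau(n)/2$ for even $n$, and it is natural to expect that $T(n)\ll_\epsilon\tau(n)^{1+\epsilon}$. We have not proved this. A more careful choice of centres in Lemma \ref{lem:5} should lower $1.46$ slightly, but we see no way to reach the exponent $1$ from \eqref{gap} alone.

\end{document}
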